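\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{Not}[defi]{Notation}
\newtheorem{Prop}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{Lem}[defi]{Lemma}
\newtheorem{Bsp}[defi]{Example}
\newtheorem{Kor}[defi]{Corollary}
\newtheorem*{introLocal}{Theorem \ref{thm:local}}
\newtheorem*{introInf}{Theorem \ref{thm:inf}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CVr}{CV_n^{red}}
\newcommand{\cD}{\overline{\Delta}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Local Isometries of Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
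We classify the local isometries of reduced Outer Space $\CVr$ in every rank, for the symmetric and both asymmetric Lipschitz metrics. For $n\geq 4$ every locally distance preserving map from a connected open subset of $\CVr$ to $\CVr$ is the restriction of an element of $\Out(F_n)$. Moreover, the tangent cone at any single point determines that point up to $\Out(F_n)$. These are the local and infinitesimal forms of Royden's theorem.

The bound on the rank is sharp. In rank three there are further local isometries, and all of them come from the Regge symmetries of the $6j$-symbol. In the non-reduced Outer Space local rigidity fails for every $n\geq 3$.
\end{abstract}

\tableofcontents

\section*{Introduction}
Culler and Vogtmann's Outer Space $CV_n$ \cite{CV86} parametrizes marked metric graphs of rank $n$ and volume one. The graphs without separating edges form the reduced Outer Space $\CVr$. Both spaces carry the asymmetric Lipschitz metrics $d_R$ and $d_L$ and their symmetric sum $d$, and $\Out(F_n)$ acts on them by isometries \cite{FM11}.

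Francaviglia and Martino \cite{FM12} proved that the isometry group of $CV_n$ is $\Out(F_n)$ for $n\geq3$ and $\PGL(2,\Z)$ for $n=2$. Algom-Kfir \cite{AK} gave another approach through the metric completion. Steinhart \cite{St} obtained the same groups for $\CVr$, by showing with envelopes that isometries are simplicial and then following \cite{FM12}. These results concern isometries of the whole space, and their proofs use the behaviour of the metric near the missing faces.

Royden's theorem \cite{Roy} for the Teichm\"uller metric says more: the norm on one tangent space determines the surface, and isometries between open subsets come from mapping classes. For the Thurston metric such statements are due to Dumas, Lenzhen, Rafi and Tao \cite{DLRT}, Pan \cite{Pan}, and Huang, Ohshika and Papadopoulos \cite{HOP}. In Outer Space the metric near a point only involves the lengths of finitely many loops, and it is not clear that they carry enough information. We will see that in $\CVr$ they do, except in small rank.

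To describe the exceptions in rank three, take the graph with two vertices joined by four edges of lengths $x_1,\dots,x_4$. The \emph{Regge map} replaces each $x_i$ by $\frac12(x_1+\dots+x_4)-x_i$. It extends to an isometry of an open subset of $CV_3^{red}$ which meets nine maximal simplices. A \emph{cyclic map} acts on an open part of the simplex of a tetrahedral graph. It permutes the three sums of lengths of opposite edges cyclically and keeps their differences. These formulas are symmetries of the $6j$-symbol found by Regge \cite{Reg}, see also \cite{Rob}.

By a \emph{local isometry} we mean a map which preserves distances on some neighbourhood of each point. We do not assume that it is open or injective.

\begin{introLocal}
Let $n\geq2$, let $U\subseteq\CVr$ be open and connected, and let $f:U\to\CVr$ be a local isometry for $d$, $d_R$ or $d_L$. Then $f$ is the restriction of an element of $\Out(F_n)$, apart from the following exceptions, which all occur.
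\begin{enumerate}[(i)]
\item $n=3$, and up to composition with elements of $\Out(F_3)$ on both sides, $f$ is a restriction of the Regge map or of a cyclic map.
\item $n=2$, the metric is $d$, each of $U$ and $f(U)$ lies in one open $2$-simplex, and $f$ is a restriction of an isometry of the hexagonal normed plane into which these simplices embed.
\end{enumerate}
\end{introLocal}

The case $U=\CVr$ recovers Steinhart's theorem in every rank, now for arbitrary local isometries. Another consequence is that for $n\geq4$ the moduli space $\CVr/\Out(F_n)$ has no non-trivial isometry. The restriction to the reduced space is necessary by example \ref{ex:nonreduced}. We do not classify the local isometries of the non-reduced space.

The classification rests on an infinitesimal statement. It holds at every point, including those where $\CVr$ is not a manifold.

\begin{introInf}
Let $n\geq4$ with any of the three metrics, or $n=2$ with an asymmetric metric, and let $A,B\in\CVr$.
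\begin{enumerate}[(i)]
\item If there is a distance preserving map of tangent cones $T_A\to T_B$, then $A$ and $B$ lie in the same $\Out(F_n)$-orbit.
\item If $A$ and $B$ lie in open maximal simplices, then every linear isometry $T_A\to T_B$ is the differential of an element of $\Out(F_n)$ sending $A$ to $B$, up to sign in the case of $d$.
\end{enumerate}
\end{introInf}

On the simplex of a trivalent graph the metrics are encoded by the cone of edge weights satisfying the triangle inequalities at all vertices. We determine the linear isomorphisms between these cones. A related reconstruction of trivalent graphs from polytopes, with a different motivation, is given by Belmans, Galkin and Mukhopadhyay \cite{BGM}.

The harder case is the symmetric metric. On a simplex it is the restriction of a polyhedral Hilbert metric. Global isometries of such geometries were determined by Lemmens and Walsh \cite{LW}, but we have only the norm at one point. This norm records the difference body $P-P$ of a section $P$ of the cone, and difference bodies do not determine polytopes in general. We recover $P$ from the observation that the vertex of $P$ given by a shortest circle lies in no parallelogram.

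\subsection*{Roadmap}
\textbf{Section 1} fixes the notation and shows that subsets of codimension two do not separate open sets in $\CVr$.

\textbf{Section 2} describes the metric in terms of turns, classifies the linear maps preserving them and constructs the Regge map.

\textbf{Section 3} recovers the turns from the tangent norm and proves theorem \ref{thm:inf}.

In \textbf{Section 4} we continue local isometries across faces and prove theorem \ref{thm:local}. The calculations in ranks two and three are in the \textbf{Appendix}.

\section{Preliminaries}
Throughout, $n\geq 2$. A point of $CV_n$ is a finite connected metric graph of volume one with all valencies at least three, marked by an identification of its fundamental group with $F_n$ up to conjugation. Varying the edge lengths gives an open simplex, and collapsing forests gives its faces. This decomposition is locally finite. Every graph isomorphism between two marked graphs is induced by an element of $\Out(F_n)$.

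A \emph{loop} is always immersed. A \emph{circle} is an embedded loop, a \emph{petal} is a circle with one edge and a \emph{bigon} is a circle with two edges. A \emph{barbell} is a loop which runs once around each of two disjoint circles and twice along an arc joining them. Circles, figures of eight and barbells are called \emph{candidates}. The Lipschitz metrics are
\[
d_R(A,B)=d_L(B,A)=\log\sup_{1\neq\gamma\in F_n}\frac{l_B(\gamma)}{l_A(\gamma)},\qquad d=d_R+d_L .
\]

\begin{theorem}[\cite{FM11}]\label{thm:cand}
The supremum is attained by a candidate of $A$. The metric $d$ induces the usual topology of $CV_n$.
\end{theorem}

A map preserves $d_L$ if and only if it preserves $d_R$, and then it preserves $d$. We therefore only consider $d_R$ and $d$. Local isometries are continuous and locally injective.

\begin{Not}
A \emph{cubic graph} is a connected trivalent graph of rank $n$ without separating edges. It has $2n-2$ vertices, $3n-3$ edges and no petal. For a marked cubic graph $\Gamma$, let $V_\Gamma$ be the real vector space with the edges as basis, and let $\vol$ be the sum of the coordinates. The open simplex $\Delta_\Gamma$ consists of the positive vectors of volume one. Its closure $\cD_\Gamma$ in $\CVr$ consists of the non-negative vectors of volume one whose zero coordinates form a forest. A \emph{blow-up} of a point $A$ is a marked graph which collapses to the marked graph of $A$.
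\end{Not}

\begin{Lem}\label{lem:conn}
\begin{enumerate}[(i)]
\item Every $A\in\CVr$ has a cubic blow-up. A simplex of dimension $3n-5$ is a face of two or three maximal simplices of $\CVr$, and of exactly two if its graph has a petal.
\item Let $Z\subseteq \CVr$ be a locally finite union of closed convex subsets of the sets $\cD_\Gamma$, each of dimension at most $3n-6$. If $U$ is open and connected, then $U\setminus Z$ is connected and dense in $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p$ be a vertex of $A$ of valency $m\geq4$. The components of $A\setminus\{p\}$ divide the $m$ directions at $p$ into \emph{blocks}, each of size at least two. A \emph{splitting} of $p$ divides the directions into two sets of size at least two and inserts an edge between them. The new edge is separating exactly if both sets are unions of blocks. Otherwise we call the splitting \emph{allowed}. A blow-up has no separating edge if and only if each of its new edges defines an allowed splitting. Among any three directions there is a pair which is not a block, and splitting off such a pair is allowed. Induction gives a cubic blow-up. For $m=4$ at most one of the three splittings is not allowed, and the ends of a petal form a block. This proves (i).

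We claim that any two cubic blow-ups of $A$ are joined by a chain of cubic blow-ups in which consecutive simplices share a face of codimension one whose closure contains $A$. This is clear if the simplex of $A$ has codimension at most one. Otherwise call two allowed splittings adjacent if they occur in a common blow-up. By induction on the codimension it suffices to show that the resulting graph is connected.

Splittings at different vertices are adjacent, so we may assume that only one vertex has valency $m>3$, and then $m\geq5$. Every allowed splitting is adjacent to an allowed pair contained in its larger side. Disjoint allowed pairs are adjacent. Two allowed pairs $\{1,2\}$ and $\{1,3\}$ are both disjoint from a third, unless $m=5$ and $\{4,5\}$ is a block. In that case they are joined through $\{3,4\}$ and $\{2,5\}$. This proves the claim.

Take a small neighbourhood $N$ of $A$ which is convex in each closed simplex. Each non-empty set $(N\cap\Delta_\Gamma)\setminus Z$ is connected, and $Z$ contains no open part of a face of codimension one. By the claim $N\setminus Z$ is connected, and it is dense in $N$. As $A$ was arbitrary, (ii) follows.
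\end{proof}

\section{Turns in Outer Space}
Let $\Gamma$ be cubic. We view a loop $\gamma$ as the linear functional on $V_\Gamma$ which counts how often each edge is crossed. Thus $\gamma(x)$ is its length at $x\in\cD_\Gamma$.

\begin{defi}
If $a,b,c$ are the edges at a vertex, the \emph{turn} between $a$ and $b$ at this vertex is identified with the vector
\[
t_{ab}=\tfrac12(a+b-c)\in V_\Gamma .
\]
Let $K_\Gamma\subset V_\Gamma$ be the convex cone spanned by the turns and $C_\Gamma\subset V_\Gamma^*$ its dual cone. For $x\in\cD_\Gamma$ put $P_x=\{\nu\in C_\Gamma\mid\nu(x)=1\}$.
\end{defi}

A loop $\gamma$ takes the turn $t$ exactly $\gamma(t)$ times. The turns span $V_\Gamma$ because $a=t_{ab}+t_{ac}$. They all have volume $\frac12$, so $\vol$ is an interior point of $C_\Gamma$. We regard the elements of $V_\Gamma$ as affine functions on $P_x$.

\begin{Lem}\label{lem:cone}
The extreme rays of $C_\Gamma$ are spanned by the circles and barbells of $\Gamma$. For $x,y\in\cD_\Gamma$ the set $P_x$ is a polytope of dimension $3n-4$, and
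\begin{equation}\label{eq:metric}
d_R(x,y)=\log\max_{P_x}y,\qquad d_R(y,x)=-\log\min_{P_x}y .
\end{equation}
\end{Lem}

\begin{proof}
Suppose $\nu\in C_\Gamma$ is integral on all turns. Draw $\nu(t)$ strands through each turn $t$. Every edge $e$ receives $\nu(e)$ strands from each end. Joining them writes $\nu$ as a sum of loops. So the rational cone $C_\Gamma$ is spanned by loops. All loops have positive length at $x$, which gives the compactness of $P_x$ and \eqref{eq:metric}.

Take $x\in\Delta_\Gamma$. Every $v\in V_\Gamma$ becomes positive after adding a multiple of $x$. By theorem \ref{thm:cand} its maximum on $P_x$ is attained at a multiple of a circle or barbell. Hence every vertex of $P_x$ has this form. Conversely, an element of $C_\Gamma$ which vanishes on all turns not taken by a given circle or barbell is a multiple of that loop.
\end{proof}

Writing an edge $e$ as a sum of two turns at each of its ends gives the \emph{edge relation} $r_e$, which has the form $t_1+t_2=t_3+t_4$. For a bigon with edges $a,b$ and adjacent edges $c,c'$ there is also the \emph{bigon relation}
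\[
t_{ac}+t_{bc'}=t_{bc}+t_{ac'}.
\]
We call two turns \emph{partners} if they form one side of an edge relation or a bigon relation.

\begin{Lem}\label{lem:rel}
Let $n\geq3$ and $x\in\cD_\Gamma$.
\begin{enumerate}[(i)]
\item The edge relations span all linear relations between turns. A non-trivial relation has at least four terms. For $n\geq4$, every relation with four terms is a multiple of an edge relation or a bigon relation.
\item Three turns are mutual partners if and only if they are the three turns at a vertex.
\item For any three turns there is a circle taking none of them. In particular, three distinct turns are linearly independent modulo $\R x$.
\item The facets of $P_x$ are exactly the sets $\{t=0\}$ for the turns $t$. Equivalently, every turn spans an extreme ray of $K_\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Given $\sum\lambda_tt=0$, write the contribution of the turns at a vertex $p$ as $\sum_{e\ni p}y_p(e)e$. The coefficient of $t_{ab}$ at $p$ is then $y_p(a)+y_p(b)$. The relation says that $y_p(e)=-y_q(e)$ for each edge $e$ with ends $p,q$. The relation $r_e$ corresponds to a function $y$ supported on $e$, so these relations span.

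Let $Y\neq\emptyset$ be the subgraph on which $y$ is non-zero. A vertex of valency three in $Y$ contributes at least one term, and a vertex of valency one or two contributes at least two. If there is no vertex of the second kind, then $Y=\Gamma$ and there are at least $2n-2$ terms. If there were exactly one, an edge at that vertex would separate $\Gamma$. If there are two or more, we get at least four terms. Equality then forces $Y$ to be a single edge, or a bigon with $y_p(a)=-y_p(b)$. These give the two listed relations.

(ii) Turns at one vertex are partners. A vertex lies in at most one bigon, so each turn has at most one partner at another vertex. Among three mutual partners not all at one vertex, some turn would have two such partners.

(iii) For $n\geq4$ delete one edge of each turn. The remaining graph still contains a circle. For $n=3$ the graph is a tetrahedron or a \emph{necklace}, which consists of two bigons joined by two edges. Both are planar with four regions bounded by circles, and every turn is taken by exactly one of these four circles. For the last statement, evaluate a linear relation on such a circle and use (i).

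(iv) Given $t_{ab}$ with third edge $c$, give weight $2$ to $a$ and $b$, weight $4$ to $c$ and weight $3$ to all other edges. No other vertex meets all of $a,b,c$. Hence this functional vanishes on $t_{ab}$ and is positive on all other turns.
\end{proof}

\begin{defi}
A \emph{turn isomorphism} between cubic graphs is a linear isomorphism $\sigma:V_\Gamma\to V_{\Gamma'}$ which maps the set of turn vectors onto the set of turn vectors.
\end{defi}

A turn isomorphism preserves the volume. By \eqref{eq:metric} it preserves all three metrics on $\cD_\Gamma\cap\sigma^{-1}\cD_{\Gamma'}$. Graph isomorphisms are turn isomorphisms, and in rank three there are others.

\begin{Not}\label{not:rho}
Let $(a_k,b_k)$ be the three pairs of opposite edges of a tetrahedron, or the two bigons of a necklace. For a permutation $\rho$ of the indices define
\[
\sigma_\rho(a_k+b_k)=a_{\rho(k)}+b_{\rho(k)},\qquad \sigma_\rho(a_k-b_k)=a_k-b_k,
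\]
and let $\sigma_\rho$ fix the two remaining edges of the necklace. This map is orthogonal with respect to the basis of edges. If $\rho(k)\neq k$, then neither $a_k$ nor $b_k$ is sent to a multiple of an edge.
\end{Not}

\begin{Prop}\label{prop:cones}
Let $\sigma:V_\Gamma\to V_{\Gamma'}$ be a linear isomorphism with $\sigma K_\Gamma=K_{\Gamma'}$.
\begin{enumerate}[(i)]
\item If $n\geq4$, then $\sigma$ is a positive multiple of a graph isomorphism.
\item If $n=3$, then $\sigma$ is a positive multiple of some $\sigma_\rho$ followed by a graph isomorphism. Every $\sigma_\rho$ is a turn isomorphism.
\item If $n=2$ and $\sigma$ preserves the volume, then $\sigma$ is a graph isomorphism.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By lemma \ref{lem:rel} (iv) we have $\sigma t=c_tt'$ for a bijection $t\mapsto t'$ of turns and numbers $c_t>0$. By lemma \ref{lem:rel} (i), the image of $r_e$ is a multiple of an edge or bigon relation. So $c_t$ is constant on the four turns of $r_e$, and each side of $r_e$ is sent to a pair of partners. As $\Gamma$ is connected, we can rescale so that all $c_t=1$. By lemma \ref{lem:rel} (ii), $\sigma$ induces a bijection of vertices. The edges at a vertex are the sums of two distinct turns there. Hence $\sigma$ sends edges to edges and preserves incidence.

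Part (ii) is proved in lemma \ref{lem:rank3}.

(iii) Both graphs are theta graphs, and the three vectors $\frac12(a+b+c)-e$ for $e\in\{a,b,c\}$ form a basis spanning $K_\Gamma$. Since $\sigma$ preserves the volume, it maps this basis to the corresponding basis of $V_{\Gamma'}$. So it maps edges to edges.
\end{proof}

The maps $\sigma_\rho$ for transpositions $\rho$ fit together across faces. Fix a marked graph $\Theta$ with two vertices joined by four edges. The simplices of $\Theta$ and of its blow-ups form an open subset of $CV_3^{red}$. At a point of this set let $x_1,\dots,x_4$ be the lengths of the four original edges and put $s=\frac12(x_1+\dots+x_4)$. Let $\Omega$ be the open subset where $x_i<s$ for all $i$. The \emph{Regge map} $\mathcal R:\Omega\to\Omega$ replaces each $x_i$ by $s-x_i$ and keeps the marked graph and all other lengths. It is an involution.

\begin{Prop}\label{prop:regge}
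The Regge map is an isometry of $\Omega$ for all three metrics.
\end{Prop}

\begin{proof}
For a loop $\gamma$ in $\Theta$ and a vertex $p$, let $m^p_{ij}$ count the passages of $\gamma$ at $p$ between the edges $i$ and $j$. For $A\in\Omega$ let $y^p_{ij}$ be the length of the new edge at $p$ if there is one separating $i$ from $j$, and zero otherwise. Then
\[
l_A(\gamma)=\sum_p\sum_{i<j}m^p_{ij}\Big(\frac{x_i+x_j}{2}+y^p_{ij}\Big).
\]
Write $\{k,l\}$ for the complement of $\{i,j\}$. We have $y^p_{ij}=y^p_{kl}$, and $\mathcal R$ replaces $x_i+x_j$ by $x_k+x_l$. Put $\tilde m^p_{ij}=m^p_{kl}$. If $\gamma$ crosses the edge $i$ exactly $m_i$ times, then
\[
\sum_{j\neq i}\tilde m^p_{ij}=\tfrac12(m_1+\dots+m_4)-m_i
\]
is independent of $p$. Joining strands as in lemma \ref{lem:cone}, we obtain loops $\gamma_1,\dots,\gamma_r$ whose passages add up to $\tilde m$. They satisfy $l_{\mathcal RA}(\gamma)=\sum_h l_A(\gamma_h)$ for all $A\in\Omega$. Therefore $d_R(\mathcal RA,\mathcal RB)\leq d_R(A,B)$, and equality holds as $\mathcal R$ is an involution.
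\end{proof}

For $\rho=(1\,2)$, the map $\sigma_\rho$ changes the lengths $(x_1,x_2,x_3,x_4)$ of $(a_1,b_1,a_2,b_2)$ to $(s-x_2,s-x_1,s-x_4,s-x_3)$. Collapsing the other two edges gives a graph of type $\Theta$. So $\mathcal R$ differs on each of its nine maximal simplices from such a $\sigma_\rho$ only by the graph automorphism $(a_1\,b_1)(a_2\,b_2)$.

\section{Tangent cones in Outer Space}

\begin{defi}
Let $A\in\CVr$. For each cubic blow-up $\Gamma$, represent $A$ by $x\in\cD_\Gamma$ and put
\[
T_A^\Gamma=\{v\in V_\Gamma\mid\vol(v)=0,\ v_e\geq0\text{ whenever }x_e=0\}.
\]
The \emph{tangent cone} $T_A$ is the union of these cones, glued in the same way as the simplices. The distance from $v$ to $w$ is the limit of $\varepsilon^{-1}d(A+\varepsilon v,A+\varepsilon w)$ as $\varepsilon\searrow0$, and likewise for $d_R$ and $d_L$.
\end{defi}

The limits exist because only finitely many candidates occur near $A$. On $T_A^\Gamma$ the distances for $d_R$ and $d$ are $|w-v|_x$ and $\|w-v\|_x$, where
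\[
|v|_x=\max_{P_x}v,\qquad \|v\|_x=\max_{P_x}v-\min_{P_x}v .
\]
We identify $\ker(\vol)$ with $W_x=V_\Gamma/\R x$. The dual unit ball of $\|\cdot\|_x$ is $P_x-P_x$.

To recover faces of a polytope from its difference body we use the following lemma. We write $P^v$ for the face of a polytope $P$ on which the functional $v$ is minimal, and $\dir P$ for the linear span of $P-P$.

\begin{Lem}\label{lem:polytope}
Let $P,Q$ be polytopes with $P-P=Q-Q$. Suppose the vertex $\mu$ of $P$ lies in no two-dimensional face which is a parallelogram. Then for every face $F\ni\mu$ of $P$ there is a functional $v$ such that $P^v=F$ and
\[
\dir Q^{v}=\dir F\quad\text{or}\quad\dir Q^{-v}=\dir F .
\]
\end{Lem}

\begin{proof}
The functionals with $P^v=F$ form an open subset of $(\dir F)^\perp$. Choose one which does not vanish on any difference of vertices of $P$ outside $\dir F$. Then $\dir P^{-v}\subseteq\dir F$. Taking faces in $P-P=Q-Q$ gives
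\[
F-P^{-v}=Q^v-Q^{-v}.
\]
So $\dir Q^v$ and $\dir Q^{-v}$ are subspaces of $\dir F$. Suppose both are proper, and choose non-zero functionals $\alpha,\beta$ on $\dir F$ which vanish on the first and the second of them respectively. The edge directions of a Minkowski sum are exactly those of its summands. Hence $\alpha$ or $\beta$ is constant on each edge of $F$.

Take a minimal face $G\ni\mu$ of $F$ on which neither is constant. Then $\dim G\geq2$. By minimality, a facet of $G$ through $\mu$ equals $G\cap\{\alpha=\alpha(\mu)\}$ or $G\cap\{\beta=\beta(\mu)\}$. A vertex lies in at least $\dim G$ facets, so $G$ is a polygon. It has only two edge directions and is therefore a parallelogram, a contradiction.
\end{proof}

A shortest circle will provide such a vertex. If some edges have length zero, we first have to choose the blow-up with some care.

\begin{defi}
A \emph{good systole} for $x\in\cD_\Gamma$ is a circle $\mu$ of minimal length such that every loop avoiding the edges of $\mu$ of positive length contains at most one edge of $\mu$.
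\end{defi}

For $x\in\Delta_\Gamma$ every shortest circle is a good systole.

\begin{Lem}\label{lem:good}
Every $A\in\CVr$ has a cubic blow-up with a good systole.
\end{Lem}

\begin{proof}
Fix a shortest circle $\mu$ of $A$. It is a circle in every blow-up. Choose a cubic blow-up $\Gamma$ in which it has the fewest edges. Let $e$ be an edge of $\mu$ of length zero. Collapse $e$ and split the resulting vertex so that the two directions of $\mu$ are on the same side. This shortens $\mu$ by one edge, so by minimality the new edge is separating.

Thus the components of $\Gamma\setminus\mu$ attached at the ends of $e$ are attached to $\mu$ nowhere else. As $\Gamma$ has no separating edge, they form a single component $Y$ attached at both ends. If an edge of $\mu$ adjacent to $e$ had length zero, the same argument would show that it has the same ends as $e$, giving a circle of length zero. Hence $Y\cup e$ is a component of the graph obtained by deleting the positive edges of $\mu$. So every component of that graph contains at most one edge of $\mu$.
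\end{proof}

\begin{Lem}\label{lem:systole}
The vertex of $P_x$ given by a good systole $\mu$ lies in no two-dimensional face which is a parallelogram.
\end{Lem}

\begin{proof}
Let $\ell=\mu(x)$. We first show that a circle or barbell $\nu\neq\mu$ spends at most half of its length on $\mu$.

Let $\nu$ be a circle meeting $\mu$. An arc of $\nu\setminus\mu$ forms a circle with each of the two arcs of $\mu$ between its endpoints. By minimality of $\ell$ it is at least as long as each of these two arcs, and in particular it has length at least $\ell/2$. If $\nu\setminus\mu$ is a single arc, this proves the claim. Otherwise $\nu\setminus\mu$ has length at least $\ell$, and the claim follows as well.

Let $\nu$ be a barbell, and let $i$ be the total length which its two circles share with $\mu$. Then $\nu$ spends at most $i+2(\ell-i)=2\ell-i$ on $\mu$. Its two circles spend at least $2\ell-i$ outside $\mu$, as claimed.

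Write $\hat\nu=\nu/\nu(x)$, and suppose that a parallelogram gives the relation
\begin{equation}\label{eq:par}
\hat\mu+\hat\nu=\hat\nu_1+\hat\nu_2 .
\end{equation}
Evaluate it on the vector which equals $x$ on the edges of $\mu$ and is zero elsewhere. The right side gives at most $1$ and $\hat\mu$ gives $1$. So $\nu$ avoids the positive edges of $\mu$, and contains at most one edge of $\mu$.

By \eqref{eq:par}, $\nu_j$ only takes turns taken by $\mu$ or $\nu$. If $e$ is an edge of $\mu$ not in $\nu$, the relation $r_e$ therefore shows that $\nu_j$ has the same value on the two turns of $\mu$ at the ends of $e$. These edges connect all vertices of $\mu$, so $\nu_j$ has a constant value $w_j$ on the turns of $\mu$. Then $\nu_j-w_j\mu\in C_\Gamma$, and $w_j=0$ because $\nu_j$ spans another extreme ray. Evaluating \eqref{eq:par} on a turn of $\mu$ now gives a contradiction.
\end{proof}

\begin{Prop}\label{prop:linear}
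Let $x\in\cD_\Gamma$ and $x'\in\cD_{\Gamma'}$, and let $L:W_x\to W_{x'}$ be linear.
\begin{enumerate}[(i)]
\item If $L$ preserves the asymmetric norms, then it is induced by a turn isomorphism $\sigma$ with $\sigma x=x'$.
\item If $L$ preserves the symmetric norms, $n\geq3$ and $x$ has a good systole, then the same holds for $L$ or for $-L$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $P=P_x$ and $P'=P_{x'}$. In both cases $L$ is bijective.

(i) Extend $L$ from $\ker(\vol)$ to $V_\Gamma$ by $\sigma x=x'$. Then $\sigma$ preserves the volume, and $\max_{P'}\sigma v=\max_Pv$ for all $v$. Since $K_\Gamma=\{v\mid\max_P(-v)\leq0\}$, we get $\sigma K_\Gamma=K_{\Gamma'}$. Now apply proposition \ref{prop:cones}.

(ii) By proposition \ref{prop:cones} it suffices to find a linear isomorphism $\sigma$ which induces $\pm L$ and satisfies $\sigma K_\Gamma=K_{\Gamma'}$ and $\sigma x=x'$. Indeed, the last equation forces the scalar in that proposition to be one. Let $\mu$ be a circle whose vertex of $P$ lies in no parallelogram face, and let $S$ be the set of turns not taken by $\mu$.

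\emph{Step 1. After possibly replacing $L$ by $-L$, there is an injection $t\mapsto t'$ from $S$ to the turns of $\Gamma'$ with $Lt=c_tt'$ in $W_{x'}$ and $c_t>0$.}

The transpose of $L$ maps $P'-P'$ onto $P-P$. So lemma \ref{lem:polytope} applies to $P$ and the image of a translate of $P'$. For $t\in S$, apply it to the facet $\{t=0\}$. We find that $Lt$ is normal to a facet of $P'$, so $Lt=c_tt'$ with $c_t\neq0$. By lemma \ref{lem:rel} (iii), $t'$ is unique and $t\mapsto t'$ is injective.

Suppose the facets of $t,u\in S$ meet in codimension two, and apply the lemma to their intersection. We obtain a face of $P'$ of codimension two. The two turns defining it span the same plane in $W_{x'}$ as $t'$ and $u'$, so by lemma \ref{lem:rel} (iii) they are $t'$ and $u'$. Moreover, $L$ sends some positive combination of $t,u$ to plus or minus a positive combination of $t',u'$. Hence $c_t$ and $c_u$ have the same sign. Any two facets through a vertex of a polytope are joined by a chain of such facets meeting consecutively in codimension two. So all $c_t$ have the same sign.

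\emph{Step 2. If an edge relation $t_1+t_2=t_3+t_4$ involves only turns of $S$, then
\[
c_{t_1}t_1'+c_{t_2}t_2'=c_{t_3}t_3'+c_{t_4}t_4'\quad\text{in }V_{\Gamma'}.
\]}
The left side minus the right side equals $\kappa x'$ for some $\kappa\in\R$. Evaluating on a circle which avoids $t_1',t_2'$ gives $\kappa\leq0$. A circle avoiding $t_3',t_4'$ gives $\kappa\geq0$.

These two steps settle the case $n=3$. By lemma \ref{lem:rank3} we can apply step 1 to two triangles of the tetrahedron, or to the two bigons of the necklace. No turn is taken by both circles and some turn is taken by neither. So step 1, and with it step 2, holds for all turns with one choice of sign. By lemma \ref{lem:rel} (i), $t\mapsto c_tt'$ defines a linear isomorphism $\sigma$ with $\sigma K_\Gamma=K_{\Gamma'}$ which induces $L$. Thus $\sigma x=\lambda x'$ with $\lambda>0$. Then $\lambda^{-1}\sigma$ also induces an isometry of the norms, so $\lambda=1$.

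From now on let $n\geq4$. By lemma \ref{lem:systole} we can take for $\mu$ a good systole. Let $k$ be its number of vertices and put $S'=\{t'\mid t\in S\}$.

\emph{Step 3. Some circle $\mu'$ of $\Gamma'$ takes no turn of $S'$.}

Call two turns at a common vertex a \emph{couple}. For each edge $e$ not in $\mu$, all turns of $r_e$ lie in $S$. By step 2 and lemma \ref{lem:rel} (i), the map $t\mapsto t'$ sends $r_e$ to an edge relation or a bigon relation, and it sends sides to sides. In either case the four image turns form two couples.

By lemma \ref{lem:rel} (ii), the three turns at a vertex outside $\mu$ are sent to the three turns at a vertex of $\Gamma'$. Call these $2n-2-k$ vertices \emph{full}. At a vertex of $\mu$ with third edge $e$, the set $S$ contains exactly the two turns through $e$. If the other end of $e$ is outside $\mu$, then one side of the image of $r_e$ is a couple. So the image is an edge relation, and its other side is a couple too. If both ends of $e$ lie on $\mu$, the four turns through $e$ are sent to two couples. Altogether, the $2k$ turns of $S$ at vertices of $\mu$ are sent to $k$ disjoint couples. These lie at the $k$ vertices which are not full, necessarily one at each. Each of these vertices thus has exactly one turn outside $S'$, which we call \emph{free}.

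If some $r_e$ is sent to a bigon relation, then both ends of $e$ lie on $\mu$ and the two turns taken by that bigon are free. We take the bigon as $\mu'$. Otherwise the relations $r_e$ are sent to the relations of $3n-3-k$ distinct edges, none of which belongs to a free turn. The free turns involve $2k$ ends of edges, and these must be all ends of the remaining $k$ edges. Those edges therefore form a union of circles taking only free turns.

\emph{Step 4. Construction of $\sigma$.}

The projections $\ker\mu\to W_x$ and $\ker\mu'\to W_{x'}$ are isomorphisms. Lift $L$ to $\sigma:\ker\mu\to\ker\mu'$ and put $\sigma x=x'$. Then $\sigma t=c_tt'\in K_{\Gamma'}$ for $t\in S$.

Now let $t$ be a turn of $\mu$ and $\ell=\mu(x)$. A circle takes $t$ at most once and has length at least $\ell$. A barbell takes $t$ at most twice and has length at least $2\ell$. Hence $v=x/\ell-t$ satisfies $0\leq v\leq1/\ell$ on $P$. In particular $v\in K_\Gamma$. As $\mu(v)=0$, it is a non-negative combination of turns in $S$. So $\sigma v\in K_{\Gamma'}\cap\ker\mu'$, and its minimum on $P'$ is zero. It follows that
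\[
\max_{P'}\sigma v=\|\sigma v\|_{x'}=\|v\|_x\leq1/\ell .
\]
Thus $\sigma t=x'/\ell-\sigma v$ lies in $K_{\Gamma'}$ as well.

We have shown $\sigma K_\Gamma\subseteq K_{\Gamma'}$, that is, $\sigma^*P'\subseteq P$. These two polytopes have the same width in every direction, so they are equal. Hence $\sigma K_\Gamma=K_{\Gamma'}$.
\end{proof}

\begin{theorem}\label{thm:inf}
Let $n\geq4$ with any of the three metrics, or $n=2$ with an asymmetric metric, and let $A,B\in\CVr$.
\begin{enumerate}[(i)]
\item If there is a distance preserving map of tangent cones $T_A\to T_B$, then $A$ and $B$ lie in the same $\Out(F_n)$-orbit.
\item If $A$ and $B$ lie in open maximal simplices, then every linear isometry $T_A\to T_B$ is the differential of an element of $\Out(F_n)$ sending $A$ to $B$, up to sign in the case of $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from propositions \ref{prop:linear} and \ref{prop:cones}. For (i), choose a cubic blow-up $\Gamma$ of $A$ as in lemma \ref{lem:good}. The preimages of the finitely many cones $T_B^{\Gamma'}$ cover $T_A^\Gamma$, so one of them is dense in a non-empty open subset $O$ of the interior of $T_A^\Gamma$. Let $x$ and $x'$ represent $A$ and $B$ in $\Gamma$ and $\Gamma'$. Our map extends from this dense subset to a distance preserving map $O\to W_{x'}$. By Rademacher's theorem it is differentiable at some point, and the derivative is a linear isometry $W_x\to W_{x'}$. The two propositions give a graph isomorphism $\Gamma\to\Gamma'$ sending $x$ to $x'$.
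\end{proof}

For $n=3$ the same proof gives both statements with turn isomorphisms in place of elements of $\Out(F_3)$.

\section{Local isometries of $\CVr$}

\begin{defi}
Let $\Gamma$ be a marked tetrahedron and $\rho$ a $3$-cycle. The restriction of $\sigma_\rho$ to $\Delta_\Gamma\cap\sigma_\rho^{-1}\Delta_\Gamma$ is called a \emph{cyclic map}. A \emph{model} is an element of $\Out(F_n)$ or, for $n=3$, the Regge map or a cyclic map composed with elements of $\Out(F_3)$ on both sides.
\end{defi}

Every model is an isometry between non-empty open subsets of $\CVr$, and its inverse is a model. On a simplex $\Delta_\Gamma$ meeting its domain, a model is given by one turn isomorphism $\sigma:V_\Gamma\to V_{\Gamma'}$ and is defined on all of $\Delta_\Gamma\cap\sigma^{-1}\Delta_{\Gamma'}$. By proposition \ref{prop:cones} and the comparison after proposition \ref{prop:regge}, every turn isomorphism occurs in a model.

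\begin{Lem}\label{lem:pointwise}
Let $U\subseteq \CVr$ be open and $f:U\to\CVr$ a local isometry. Assume that $n\geq3$ or that the metric is asymmetric. Then
\begin{equation}\label{eq:star}
\text{for all $\Gamma$ and $x\in U\cap\Delta_\Gamma$ there is a turn isomorphism $\sigma$ with $f(x)=\sigma x$.}\tag{$\star$}
\end{equation}
\end{Lem}

\begin{proof}
Near a given point only finitely many target simplices occur, hence only finitely many $\sigma$. So the set of $x$ for which such a $\sigma$ exists is closed in $U\cap\Delta_\Gamma$. We show that it is dense. Every non-empty open subset contains a smaller one which is mapped into a single $\cD_{\Gamma'}$. By \eqref{eq:metric}, $d$ is locally bi-Lipschitz to the Euclidean distance on $\cD_\Gamma$ and on $\cD_{\Gamma'}$. So $f$ is differentiable at some point $x$ of that subset. Again by \eqref{eq:metric}, the derivative is a linear isometry $W_x\to W_{f(x)}$, and proposition \ref{prop:linear} applies.
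\end{proof}

The next lemma controls what happens at a face.

\begin{Lem}\label{lem:face}
Let $H$ be a common face of codimension one of $\Delta_{\Gamma_1}$ and $\Delta_{\Gamma_2}$, and let $\tau:V_{\Gamma_1}\to V_{\Gamma_2}$ be a turn isomorphism which is the identity on $H$. Then $\tau$ is a graph isomorphism. If $\Gamma_1=\Gamma_2$, then $\tau$ is the identity. Otherwise these are the only two maximal simplices at $H$.
\end{Lem}

\begin{proof}
The map $\tau$ sends all edges but possibly one to edges. For $\rho\neq1$ the map $\sigma_\rho$ does so for at most two of the six edges. By proposition \ref{prop:cones}, $\tau$ is therefore a graph isomorphism. If $\Gamma_1=\Gamma_2$, it fixes every basis vector. Otherwise it descends to a non-trivial automorphism of the graph of $H$ which preserves each edge. This automorphism fixes the unique vertex of valency four, hence all vertices, so it reverses a petal. Now use lemma \ref{lem:conn} (i).
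\end{proof}

\begin{theorem}\label{thm:local}
Let $n\geq2$, let $U\subseteq\CVr$ be open and connected, and let $f:U\to\CVr$ be a local isometry for $d$, $d_R$ or $d_L$. Then $f$ is the restriction of an element of $\Out(F_n)$, apart from the following exceptions, which all occur.
\begin{enumerate}[(i)]
\item $n=3$, and up to composition with elements of $\Out(F_3)$ on both sides, $f$ is a restriction of the Regge map or of a cyclic map.
\item $n=2$, the metric is $d$, each of $U$ and $f(U)$ lies in one open $2$-simplex, and $f$ is a restriction of an isometry of the hexagonal normed plane into which these simplices embed.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps in (i) are isometries. They do not come from $\Out(F_3)$, because $\sigma_\rho$ is not a permutation of coordinates for $\rho\neq1$. Small translations of the hexagonal plane give examples of (ii). By lemmas \ref{lem:pointwise} and \ref{lem:rank2} we may assume \eqref{eq:star}, and we have to show that $f$ is the restriction of a model.

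For each $\Gamma$ consider the following finitely many proper subspaces of $V_\Gamma$: the preimages of coordinate hyperplanes under turn isomorphisms, and the fixed spaces of the non-trivial turn automorphisms. Call those of codimension one \emph{walls}. The components of the complement of all these subspaces in $\Delta_\Gamma$ are the \emph{chambers}. Let $Z$ be the set of points which lie, for some $\Gamma$, on two walls or on one of the subspaces of higher codimension. By lemma \ref{lem:conn}, $U\setminus Z$ is connected and dense in $U$.

If $x\in U$ lies in a chamber, then $f(x)$ lies in an open maximal simplex and the map $\sigma$ in \eqref{eq:star} is unique. By continuity and local finiteness, $\sigma$ is locally constant there. Any other point $A\in U\setminus Z$ lies on a single wall $H$, which either passes through an open maximal simplex or is a face of codimension one. It cuts a small neighbourhood of $A$ into two or three \emph{sides}. On side $i$ the map $f$ is given by one turn isomorphism $\sigma_i$, and by continuity these maps agree on $H$.

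Choose a model $g$ which agrees with $f$ on some non-empty open set. Let $O$ be the set of points of $U\setminus Z$ near which $g$ is defined and equal to $f$. It is open and non-empty. We show that it is closed in $U\setminus Z$. For limit points in a chamber this is clear. So let $A$ be a limit point on a wall $H$, and number the sides so that $g=\sigma_1$ on side $1$. Call a point \emph{interior} if it lies in an open maximal simplex. If $f(A)$ is not interior, then $\sigma_iA$ has exactly one zero coordinate and $\sigma_iH$ is the corresponding face, because $H$ is the only wall through $A$. There are four cases.

\emph{Both $A$ and $f(A)$ are interior.} Then $\tau=\sigma_2^{-1}\sigma_1$ has finite order and fixes $H$ pointwise. If it were not the identity, it would exchange the two sides. Then $f\circ\tau=f$ on side $1$ near $A$, contrary to local injectivity. So $\sigma_1=\sigma_2$ and $A\in O$.

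\emph{Only $f(A)$ is interior.} By lemma \ref{lem:face}, $\tau=\sigma_2^{-1}\sigma_1$ is a graph isomorphism and thus maps side $1$ to side $2$. Again $f\circ\tau=f$ contradicts local injectivity.

\emph{Only $A$ is interior.} By lemma \ref{lem:face}, $\sigma_2\sigma_1^{-1}$ is a graph isomorphism. For $x$ on side $2$, the vector $\sigma_1x$ has a negative coordinate. Then so does $\sigma_2x=f(x)$, which is impossible.

\emph{Neither point is interior.} We first check that $g$ is defined at $A$. Suppose $g\notin\Out(F_n)$. The orthogonal map $\sigma_1$ sends the coordinate hyperplane $H$ to a coordinate hyperplane, so it sends the collapsed edge to a multiple of an edge. By notation \ref{not:rho}, $g$ comes from the Regge map and the collapsed edge is not one of the four edges whose lengths it changes. Those four lengths are positive in $A$ and in $\sigma_1A$, so $A$ lies in the domain of $g$.

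Now $g^{-1}\circ f$ is defined near $A$ and is the identity on side $1$, hence on $H$. On each other side it is given by a turn isomorphism to which lemma \ref{lem:face} applies. If this were not the identity, there would be only two sides and it would map side $2$ to side $1$. Local injectivity excludes this. Thus $A\in O$.

We conclude that $O=U\setminus Z$. If $g\notin\Out(F_n)$, then $n=3$ and the frontier of the domain of $g$ is a union of four-dimensional convex sets. For the Regge map these are the facets given by $x_i=0$ or $x_i=s$, and for a cyclic map they are all facets of its domain. If $U$ met this frontier, then so would $U\setminus Z$, as $\dim Z\leq3$. Hence $U$ lies in the domain of $g$ in every case, and $f=g$ by continuity.
\end{proof}

None of the exceptions is defined on the whole space, so we obtain the following strengthening of the theorem of \cite{St}.

\begin{Kor}
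For every $n\geq2$ and each of the three metrics, every local isometry $\CVr\to\CVr$ is induced by an element of $\Out(F_n)$.
\end{Kor}

\begin{Kor}
For $n\geq4$ the moduli space $\CVr/\Out(F_n)$, with any of the three quotient metrics, has trivial isometry group.
\end{Kor}

\begin{proof}
For $n\geq3$ an automorphism of a cubic graph preserving each edge is trivial. So the points with trivial stabilizer form a dense open set, near which the projection is an isometry onto an open subset. An isometry of the quotient therefore lifts to a local isometry near each point of a dense open set. By theorem \ref{thm:local} it fixes these points.
\end{proof}

Finally we show that separating edges destroy local rigidity.

\begin{Bsp}\label{ex:nonreduced}
Let $n\geq3$ and attach a petal to each leaf of a trivalent tree with $n$ leaves. This graph defines an open simplex of maximal dimension in $CV_n$. Let $a_1,a_2$ be the lengths of two petals and $c_1,c_2$ the lengths of the edges leading to them. Exchange $a_1$ and $a_2$, adjust $c_1,c_2$ so that both numbers $a_i+2c_i$ are unchanged, and keep all other lengths. This preserves the volume and defines an involution of a neighbourhood of the barycentre.

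Every candidate other than a petal is a barbell. If it meets one of the two petals or the edge leading to it, then it crosses that petal once and that edge twice. So our involution exchanges the lengths of two candidates and keeps all the others. By theorem \ref{thm:cand} it is an isometry for all three metrics. It is not a permutation of coordinates, so it does not come from $\Out(F_n)$.
\end{Bsp}

\section{Appendix}

\begin{Lem}[calculations in rank three]\label{lem:rank3}
Proposition \ref{prop:cones} (ii) holds. Moreover, for every $x$, the vertices of $P_x$ given by the triangles of a tetrahedron or the bigons of a necklace lie in no parallelogram face.
\end{Lem}

\begin{proof}
We list the extreme rays of the six-dimensional cone $C_\Gamma$ with lemma \ref{lem:cone}. There are seven for the tetrahedron and eight for the necklace. So the two cones are not isomorphic, and it suffices to find their automorphisms.

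\emph{The tetrahedron.} The rays are given by four triangles $T_i$ and three quadrilaterals $Q_k$. Their only linear relation is
\[
T_1+T_2+T_3+T_4=Q_1+Q_2+Q_3 .
\]
In particular there is no parallelogram. An automorphism of the cone preserves this relation up to a scalar. So it permutes the $T_i$ and the $Q_k$ up to one common positive factor, which leaves at most $24\cdot6$ possibilities modulo scalars. Each triangle contains exactly one edge of each pair $(a_k,b_k)$, and each quadrilateral consists of two such pairs. Thus the transpose of $\sigma_\rho$ fixes the triangles and permutes the quadrilaterals. Composing the six maps $\sigma_\rho$ with the $24$ graph automorphisms gives $144$ distinct maps, hence all possibilities.

\emph{The necklace.} The rays are given by two bigons $G_1,G_2$, two barbells $B_1,B_2$, and four circles $D_{aa},D_{ab},D_{ba},D_{bb}$ which use one edge of each bigon. Their relations are spanned by
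\[
D_{aa}+D_{bb}=D_{ab}+D_{ba},\qquad D_{aa}+D_{bb}=B_1+B_2-G_1-G_2 .
\]
Any relation which is not a multiple of the first has at least six terms. So the bigons lie in no parallelogram. It also follows that an automorphism preserves the first relation up to a scalar. After rescaling, it permutes the four circles by one of the eight symmetries of a square. Then it fixes $B_1+B_2-G_1-G_2$. These four functionals are independent, so it permutes the $B_i$ and permutes the $G_i$. This leaves at most $8\cdot2\cdot2$ possibilities. The transpose of $\sigma_{(1\,2)}$ exchanges the bigons and fixes the other six functionals. Together with the $16$ graph automorphisms it gives all $32$ possibilities.

In both cases $\sigma_\rho$ preserves $K_\Gamma$ and the volume. By lemma \ref{lem:rel} (iv) it is a turn isomorphism.
\end{proof}

In rank two let $\xi_1,\xi_2,\xi_3$ be the lengths of the three circles of a theta graph. By \eqref{eq:metric}, their logarithms embed its closed simplex with the metric $d$ isometrically into the \emph{hexagonal plane} $\R^3/\R(1,1,1)$ with norm $\max-\min$. The isometries of this plane are generated by translations, permutations of coordinates and $-\mathrm{id}$, see \cite{FM12}. The faces of the simplex become the curves $\xi_i=\xi_j+\xi_k$, which contain no straight segment in these logarithmic coordinates.

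\begin{Lem}[the symmetric metric in rank two]\label{lem:rank2}
Let $U\subseteq CV_2^{red}$ be open and connected and $f:U\to CV_2^{red}$ a local isometry for $d$. Then $f$ satisfies \eqref{eq:star} or is as in theorem \ref{thm:local} (ii).
\end{Lem}

\begin{proof}
The space $CV_2^{red}$ is a surface, so $f$ is a local homeomorphism by invariance of domain. We use Mankiewicz's theorem \cite{Man} that an isometry between connected open subsets of real normed spaces extends to an affine isometry.

Suppose $A$ lies on a face and $f(A)$ does not. Then $f$ is given by an affine isometry on each of the two sides near $A$. Label the circles of the two theta graphs so that their coordinates agree on the face. Both sides are then identified with the same subset of the hexagonal plane. The two affine maps agree on an arc which is not straight, so they are equal, contrary to local injectivity. The same argument applies to local inverses of $f$. Hence $A$ lies on a face if and only if $f(A)$ does, and $f$ is given by one affine isometry on each component of the complement of the faces in $U$.

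If $U$ meets no face, we are in case (ii) of the theorem. Otherwise each component contains one side of some point of $U$ on a face, say on $\xi_3=\xi_1+\xi_2$. Up to a permutation, $f$ has on this component the form
\[
(\xi_1:\xi_2:\xi_3)\mapsto(c_1\xi_1^\epsilon:c_2\xi_2^\epsilon:c_3\xi_3^\epsilon),\qquad c_i>0,\ \epsilon=\pm1 .
\]
As it maps an arc of that face into a face, we get an identity
\[
c_1\xi_1^\epsilon\pm c_2\xi_2^\epsilon\pm c_3(\xi_1+\xi_2)^\epsilon=0
\]
on an open set. This forces $\epsilon=1$ and $c_1=c_2=c_3$. So $f$ is given by a graph isomorphism on every component, and \eqref{eq:star} holds.
\end{proof}

\end{document}
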